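# The Aldous–Hoover Theorem for Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum de Finetti Theorem describes the permutation-invariant states of an infinite sequence of quantum systems. We solve the corresponding problem for arrays. A state of an infinite matrix of quantum systems that is invariant under permutations of rows and of columns is a mixture of product states. Each factor depends on three classical variables, belonging to the matrix, the row and the column. We prove this in every dimension, together with its analogue for joint exchangeability, for arbitrary separable C\*-algebras and for fermions.

These results follow from a theorem about arbitrary permutation groups: an invariant state can entangle only those sites whose stabilizers are commensurable. For qubits, this determines exactly which symmetries exclude entanglement.

We also give an explicit bound for finite permutation groups, and we compute the limiting free energy of quantum exponential random graph models.

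## 1 Introduction

Let $A$ be the algebra of observables of a quantum system, for instance a matrix algebra. A state $\omega$ on $A^{\otimes\mathbb N}$ is **exchangeable** if permuting finitely many factors leaves it unchanged. By the quantum de Finetti Theorem of Størmer [27], see also Hudson and Moody [13], such a state has the form

$$\omega=\int_0^1 \bigotimes_{i\in\mathbb N} f(t)\,dt \tag{1}$$

for a measurable family of states $f(t)$ on $A$. In particular, it contains no entanglement. This theorem underlies the theory of quantum mean-field systems [24] and the Bayesian account of state tomography [7].

For classical random variables, Aldous [1] and Hoover [12] extended de Finetti's theorem from sequences to arrays, and their result is now basic to the theory of random graphs and graph limits. The purpose of this paper is to find its quantum counterpart: **what are the exchangeable states of an array of quantum systems?** We have not seen this question recorded as a formal conjecture, but we know of no earlier answer, even for a matrix of qubits.

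To see the difficulty, place a qubit at every entry of an infinite matrix, and suppose that rows and columns can be permuted freely. Applying (1) to the rows shows that they are not entangled with one another, and the same holds for the columns. These two facts do not imply that the entries are unentangled. On a $2\times2$ matrix, choose one of the four Bell states at random and put a copy of it in each row. The result is Smolin's state [26]. It is invariant under all permutations of the four qubits, so it is separable across the columns as well as across the rows. It is nevertheless entangled.

Our first result shows that nothing like this survives in an infinite matrix.

> **Theorem.** A state $\omega$ on $A^{\otimes\mathbb N\times\mathbb N}$ is invariant under finite permutations of rows and of columns if and only if
> $$\omega=\mathbb E\bigotimes_{i,j} f(\zeta,\xi_i,\eta_j), \tag{2}$$
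> where $\zeta,\xi_i,\eta_j$ are independent uniform variables on $[0,1]$ and $f$ is a measurable map into the states of $A$.

If only the *same* permutation may be applied to rows and columns, then the entries $(i,j)$ and $(j,i)$ can be entangled. This turns out to be the only new possibility.

Both statements have a common explanation. Let any group $G$ permute a countable set of sites. Put two sites in the same **cell** if each has a finite orbit under the stabilizer of the other. We prove that *every $G$-invariant state is an invariant mixture of states that factorize over the cells*.

The closest earlier results are the following.

- Formula (1) has been extended to fermions [9] and to finitely many species of particles; see [22] for a recent treatment of the latter. Hull and Merkli [14] study de Finetti structures generated by interactions between systems on the vertices of a graph.
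- The theorem on infinite symmetric extensions [10, 24] gives separability across a single cut. However, even separability across all cuts does not imply full separability [3].
- Brandão and Harrow [4] approximate states by mixtures of product states on typical edges of a graph of high degree, and on typical $k$-tuples of sites. The configurations that matter in an array, such as the four corners of a rectangle, are not typical tuples.

### Summary

Section 2 fixes the setting, introduces cells, and recalls the classical representation theorem.

Section 3.1 states our theorem in a weak, a functional and a strong form. The proof occupies Sections 3.2 and 3.3. It considers the best mean-square estimate of an observable from the sites outside its cell, in the sense of Personick [23]. Symmetry moves this estimate to infinity, where it becomes central, as do the observables at infinity of Lanford and Ruelle [19]. Moving approximants of an invariant vector by Neumann's lemma is a device familiar from classical de Finetti theorems for permutation groups; see [15].

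Section 4 proves a finite version by a different, information-theoretic argument. Appendix A applies the main theorem to quantum graph models.

## 2 Preliminaries

### 2.1 Local Systems and Standing Assumptions

We work with algebras that commute, or anticommute, at different sites. No particular tensor norm is needed.

**Assumption 2.1.** A group $G$ acts on a countable set $I$ of sites, and $\mathfrak A$ is a unital C\*-algebra with the following structure.

1. There is an automorphism $\theta$ with $\theta^2=\mathrm{id}$. An element $a$ is **even** if $\theta a=a$, **odd** if $\theta a=-a$, and **homogeneous** in either case.
2. $\mathfrak A$ is generated by separable $\theta$-invariant C\*-subalgebras $A_i\ni1$, for $i\in I$. For $i\ne j$, homogeneous elements of $A_i$ and $A_j$ anticommute if both are odd, and commute otherwise.
3. $G$ acts by automorphisms $\alpha_g$ that commute with $\theta$ and satisfy $\alpha_g(A_i)=A_{gi}$. If $gi=i$, then $\alpha_g$ is the identity on $A_i$.

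For $J\subseteq I$, let $A_J$ be the unital C\*-algebra generated by the $A_i$ with $i\in J$. The commutation rule in (2) extends to $A_J$ and $A_{J'}$ whenever $J$ and $J'$ are disjoint. A state $\omega$ is **invariant** if $\omega\circ\alpha_g=\omega$ for all $g$, and **even** if $\omega\circ\theta=\omega$.

**Example 2.2.**

1. Let $\mathfrak A=A^{\otimes I}$ be the minimal or the maximal tensor power of a separable unital C\*-algebra, with $\theta=\mathrm{id}$. Then every element and every state is even.
2. Let $\mathfrak A$ be the algebra of canonical anticommutation relations, with a fixed number of fermionic modes at each site, and let $\theta$ be the parity automorphism.

In both examples, even states on the algebras of the blocks of a partition of $I$ have a product state on $\mathfrak A$.

### 2.2 Cells

Write $G_i$ for the stabilizer of $i$, and $G_F=\bigcap_{i\in F}G_i$. Put $j\preceq i$ if the orbit $G_i\,j$ is finite, that is, if $G_i\cap G_j$ has finite index in $G_i$. This relation is reflexive and $G$-invariant. It is transitive because

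$$[G_i:G_i\cap G_j\cap G_k]\le [G_i:G_i\cap G_j]\,[G_j:G_j\cap G_k].$$

**Definition 2.3.** A **cell** is a class of the equivalence relation "$i\preceq j$ and $j\preceq i$". The **exterior** of a cell $\Lambda$ is

$$\operatorname{ext}\Lambda=\{j\in I: j\not\preceq i\},$$

where $i$ is any element of $\Lambda$. A **cell product state** is an even state $\varphi$ on $\mathfrak A$ such that

$$\varphi(a_1\cdots a_k)=\varphi(a_1)\cdots\varphi(a_k)$$

whenever $a_l\in A_{\Lambda_l}$ for distinct cells $\Lambda_1,\dots,\Lambda_k$.

The relation $\preceq$ induces a partial order on the cells. The cell product states form a compact metrizable $G$-invariant set in the weak\* topology.

**Example 2.4.** Let $S_\infty$ be the group of finite permutations of $\mathbb N$.

1. For **separate exchangeability**, $S_\infty^d$ acts coordinatewise on $\mathbb N^d$. The cells are single sites.
2. For **joint exchangeability**, $S_\infty$ acts diagonally on $\mathbb N^d$. Here $j\preceq i$ means $\{j_1,\dots,j_d\}\subseteq\{i_1,\dots,i_d\}$. A cell consists of all tuples with a given set of entries.
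3. The cells are single sites for every $2$-transitive action on an infinite set, and for $\mathrm{SL}_d(\mathbb Z)\ltimes\mathbb Z^d$ acting on $\mathbb Z^d$ with $d\geq2$. The same holds for the automorphisms of an infinitely branching rooted tree of finite depth, acting on the leaves.
4. For $\mathbb Z^d$ acting on itself by translations, there is only one cell.

We use one fact about permutation groups.

**Lemma 2.5** (Neumann's lemma [21]). *Let a group $H$ act on a set, and let $C$ and $J$ be finite subsets. If every point of $C$ has an infinite orbit, then $gC\cap J=\emptyset$ for some $g\in H$.*

**Lemma 2.6.** *Let $F$ be a nonempty finite subset of a cell $\Lambda$. Then $G_F$ preserves $\operatorname{ext}\Lambda$. For all finite $C\subseteq\operatorname{ext}\Lambda$ and $J\subseteq I$, there is $g\in G_F$ with $gC\cap J=\emptyset$.*

*Proof.* Fix $i\in F$. The group $G_i$ preserves $\operatorname{ext}\Lambda$ and has only infinite orbits there. Since $F\subseteq\Lambda$ is finite, $G_F$ has finite index in $G_i$. So its orbits in $\operatorname{ext}\Lambda$ are infinite too, and Lemma 2.5 applies. ∎

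For arrays, evenness of the state is automatic, by an argument familiar from the case of sequences [9].

**Lemma 2.7.** *If all orbits of $G$ on $I$ are infinite, then every invariant state $\omega$ is even.*

*Proof.* It suffices to show that $\omega(a)=0$ for odd self-adjoint $a\in A_C$ with $C$ finite. Choose $g_1,\dots,g_N$ such that the sets $g_lC$ are disjoint, and put $y=\frac1N\sum_l\alpha_{g_l}(a)$. The summands anticommute, so

$$\omega(a)^2=\omega(y)^2\le\omega(y^2)\le\|a\|^2/N.$$

Let $N\to\infty$. ∎

### 2.3 The Classical Representation Theorem

Write $[k]=\{1,\dots,k\}$. All variables denoted by $\xi$ are independent and uniform on $[0,1]$.

**Theorem 2.8** (Aldous, Hoover, Kallenberg [16, Theorem 7.22 and Corollary 7.23]).

1. *Let $(X_i)_{i\in\mathbb N^d}$ take values in a standard Borel space and have an $S_\infty^d$-invariant law. Then for some measurable $f$,*
$$(X_i)_i\overset{d}{=}\Big(f\big((\xi_{s,\,i|_s})_{s\subseteq[d]}\big)\Big)_i .$$
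2. *Let $(X_u)$ be indexed by the injections $u:[k]\to\mathbb N$, $1\le k\le d$, with $X_u$ in a standard Borel space depending only on $k$. If its law is $S_\infty$-invariant, then for some measurable $f_1,\dots,f_d$,*
$$(X_u)_u\overset{d}{=}\Big(f_k\big((\xi_{u(s)})_{s\subseteq[k]}\big)\Big)_u .$$

### 2.4 The Central Expectation

Let $\omega$ be an invariant even state, with GNS representation $(\mathcal H,\pi,\Omega)$. The space $\mathcal H$ is separable. Put $\mathcal M=\pi(\mathfrak A)''$. We usually omit $\pi$, and write $\omega(x)=\langle\Omega,x\Omega\rangle$ for all $x\in\mathcal M$.

The automorphisms $\alpha_g$ and $\theta$ are implemented by unitaries $U_g$ and $\Theta$ that fix $\Omega$, and $\Theta$ commutes with every $U_g$. Conjugation by $\Theta$ defines even and odd elements of $\mathcal M$.

Let $\mathcal Z$ be the algebra of even elements of the centre of $\mathcal M$. Since $\Omega$ is cyclic for $\mathcal M$, the state $\omega$ is faithful on $\mathcal Z$. We may therefore identify $(\mathcal Z,\omega)$ with $L^\infty$ of a standard probability space.

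For $x\in\mathcal M$ with $0\le x\le1$, the functional $z\mapsto\omega(xz)$ on $\mathcal Z$ is normal, positive and dominated by $\omega$. By the Radon–Nikodym theorem, there is a unique map $\Phi:\mathcal M\to\mathcal Z$ such that

$$\omega(xz)=\omega(\Phi(x)z)\qquad(x\in\mathcal M,\ z\in\mathcal Z). \tag{3}$$

It is linear, positive and unital. It vanishes on odd elements, because $\omega$ does. Uniqueness gives

$$\Phi(U_gxU_g^*)=U_g\Phi(x)U_g^*. \tag{4}$$

## 3 A Quantum Aldous–Hoover Theorem

### 3.1 Statements of the Theorem

**Theorem 3.1** (weak form). *Under Assumption 2.1, a state $\omega$ is invariant and even if and only if*

$$\omega=\int\varphi\,d\mu(\varphi)$$

*for a $G$-invariant Borel probability measure $\mu$ on the cell product states.*

For arrays, the mixture can be written explicitly. In the jointly exchangeable case, let $B_k$ be the algebra of the cell of tuples whose set of entries is $[k]$. For an injection $u:[k]\to\mathbb N$, let $\alpha_u$ be the restriction to $B_k$ of $\alpha_g$, where $g\in S_\infty$ extends $u$. It does not depend on the choice of $g$, by Assumption 2.1(3).

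**Corollary 3.2** (Quantum Aldous–Hoover Theorem, functional form). *Let $I=\mathbb N^d$ and let $\mathfrak A$ be as in Example 2.2, with one-site algebra $A$.*

1. *A state is separately exchangeable if and only if it equals*
$$\mathbb E\bigotimes_{i\in\mathbb N^d}f\big((\xi_{s,\,i|_s})_{s\subsetneq[d]}\big)$$
*for a measurable map $f$ into the even states of $A$.*

2. *A state is jointly exchangeable if and only if it equals*
$$\mathbb E\bigotimes_{k=1}^d\ \bigotimes_{\substack{u:[k]\to\mathbb N\\ \text{increasing}}}f_k\big((\xi_{u(s)})_{s\subseteq[k]}\big)\circ\alpha_u^{-1}$$
*for measurable maps $f_k$ into the even states of $B_k$ such that, for each permutation $\sigma$ of $[k]$,*
$$f_k\big((\xi_{\sigma(s)})_s\big)=f_k\big((\xi_s)_s\big)\circ\alpha_\sigma\quad\text{almost surely}. \tag{5}$$

Formula (2) is the case $d=2$ of part (1), and formula (1) is the case $d=1$.

Theorem 3.1 also determines which symmetries exclude entanglement.

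**Corollary 3.3.** *Let $G$ act on a countable set $I$. The following are equivalent.*

1. *Every invariant state on $M_2(\mathbb C)^{\otimes I}$ is a mixture of product states.*
2. *For every separable unital $A$, every invariant state on $A^{\otimes I}$ is a $G$-invariant mixture of product states.*
3. *There are no distinct sites $i,j$ for which both $G_i\,j$ and $G_j\,i$ are finite.*

When these conditions hold, any classical representation theorem for $G$ transfers to quantum states: apply it to the random family of one-site states. An example is the theorem of Austin and Panchenko on hierarchical exchangeability [2].

The strong form identifies a canonical mixture.

**Theorem 3.4** (strong form). *Under Assumption 2.1, let $\omega$ be an invariant even state with central expectation $\Phi$. For distinct cells $\Lambda_1,\dots,\Lambda_k$ and $a_l\in A_{\Lambda_l}$,*

$$\Phi(a_1\cdots a_k)=\Phi(a_1)\cdots\Phi(a_k). \tag{6}$$

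In other words, the cells are conditionally independent given $\mathcal Z$. We first separate one cell from its exterior, and then remove the cells one at a time.

### 3.2 Two Estimation Lemmas

Fix an invariant even state $\omega$, a cell $\Lambda$, and a nonempty finite set $F\subseteq\Lambda$.

For finite $C\subseteq I$, let $\mathcal B_C$ be the norm-closed linear span of $\pi(A_C)\mathcal Z$. It is a C\*-algebra, and $U_g\mathcal B_CU_g^*=\mathcal B_{gC}$. Since $\mathcal Z$ is even and central, $\mathcal B_C$ and $\mathcal B_{C'}$ obey the commutation rule of Assumption 2.1(2) when $C\cap C'=\emptyset$.

We regard $\mathcal H$ as a **real** Hilbert space, with inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. Let $\mathcal K_+$ be the closure of

$$\{b\Omega:\ b=b^*\in\mathcal B_C\text{ even},\ C\subseteq\operatorname{ext}\Lambda\text{ finite}\}.$$

Define $\mathcal K_-$ in the same way, with odd $b$. Both are closed real subspaces. By Lemma 2.6, each $U_g$ with $g\in G_F$ maps them onto themselves, and hence commutes with the real orthogonal projections onto them.

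Using real subspaces keeps the estimates self-adjoint. This lets us truncate them and control their operator norms.

**Lemma 3.5** (even observables). *Let $a\in A_F$ be even, and let $C\subseteq\operatorname{ext}\Lambda$ be finite. Then*

$$\omega(ab)=\omega(\Phi(a)b)\qquad\text{for all }b\in\mathcal B_C .$$

*Proof.* We may assume that $a=a^*$ and $\|a\|\le1$. Let $v$ be the projection of $a\Omega$ onto $\mathcal K_+$. The group $G_F$ fixes $a\Omega$, so

$$U_gv=v\qquad(g\in G_F). \tag{7}$$

*Step 1: $v$ has bounded approximants.* For each $n$, choose a finite $C_n\subseteq\operatorname{ext}\Lambda$ and an even self-adjoint $b_n\in\mathcal B_{C_n}$ with $\|b_n\Omega-v\|\le1/n$.

Let $\tau(t)=\max(-1,\min(t,1))$. Then $|s-\tau(t)|\le|s-t|$ for $s\in[-1,1]$ and real $t$. Since $a$ and $b_n$ commute, functional calculus gives

$$\|(a-\tau(b_n))\Omega\|\le\|(a-b_n)\Omega\|.$$

Every $w\in\mathcal K_+$ satisfies

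$$\|a\Omega-w\|^2=\|a\Omega-v\|^2+\|v-w\|^2.$$

Hence $\|\tau(b_n)\Omega-v\|\le1/n$. Replacing $b_n$ by $\tau(b_n)$, we may assume that $\|b_n\|\le1$.

*Step 2: $v$ comes from a central element.* Let $J_1\subseteq J_2\subseteq\cdots$ be finite sets with union $I$. By Lemma 2.6, choose $g_n\in G_F$ with $g_nC_n\cap J_n=\emptyset$, and put

$$b_n'=U_{g_n}b_nU_{g_n}^*.$$

These are even self-adjoint contractions in $\mathcal M$, and $b_n'$ commutes with $A_{J_n}$. By (7), $b_n'\Omega\to v$.

Let $z$ be a cluster point of $(b_n')$ in the weak operator topology. It is even and self-adjoint, lies in $\mathcal M$, and commutes with every $A_{J_n}$. Thus $z\in\mathcal Z$, and $z\Omega=v$.

*Step 3: the error is uncorrelated with the exterior.* Let $b\in\mathcal B_C$ be even and self-adjoint. The definition of $v$ gives

$$\operatorname{Re}\,\omega((a-z)b)=0.$$

The self-adjoint operators $a-z$ and $b$ commute, so $\omega((a-z)b)$ is real and therefore zero. By linearity, $\omega(ab)=\omega(zb)$ for all even $b\in\mathcal B_C$. For odd $b$, both sides vanish.

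Finally, taking $b\in\mathcal Z$ and comparing with (3) shows that $z=\Phi(a)$. ∎

The second lemma is needed only when $\theta$ is nontrivial.

**Lemma 3.6** (odd observables). *Let $a\in A_F$ be odd, and let $C\subseteq\operatorname{ext}\Lambda$ be finite. Then $\omega(ab)=0$ for all $b\in\mathcal B_C$.*

*Proof.* We may assume that $a=a^*$. Let $v$ be the projection of $\mathrm i\,a\Omega$ onto $\mathcal K_-$. As before, $G_F$ fixes $v$.

Given $\varepsilon>0$, choose a finite $C'\subseteq\operatorname{ext}\Lambda$ and an odd self-adjoint $c\in\mathcal B_{C'}$ with $\|c\Omega-v\|\le\varepsilon$. Choose $g\in G_F$ with $gC'\cap C'=\emptyset$, and put $c'=U_gcU_g^*$. Then $\|c'\Omega-v\|\le\varepsilon$ as well.

The operators $c$ and $c'$ anticommute, so $\operatorname{Re}\langle c\Omega,c'\Omega\rangle=0$. It follows that

$$\|v\|^2\le2\varepsilon\|v\|+\varepsilon^2.$$

As $\varepsilon$ was arbitrary, $v=0$.

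Now let $b\in\mathcal B_C$ be odd and self-adjoint. From $v=0$ we get $\operatorname{Im}\omega(ab)=0$. But $a$ and $b$ anticommute, so $\omega(ab)$ is purely imaginary, and hence zero. Linearity covers all odd $b$. For even $b$, the product $ab$ is odd, and again $\omega(ab)=0$. ∎

### 3.3 Proof of the Quantum Aldous–Hoover Theorem

*Proof of Theorem 3.4.* Let $F\subseteq\Lambda$ and $C\subseteq\operatorname{ext}\Lambda$ be finite. Take $a\in A_F$, $b\in A_C$ and $z\in\mathcal Z$. Apply Lemmas 3.5 and 3.6 to $bz\in\mathcal B_C$ and to the even and odd parts of $a$. Since $\Phi$ vanishes on odd elements, we obtain

$$\omega(abz)=\omega(\Phi(a)bz)=\omega(\Phi(a)\Phi(b)z).$$

By (3) and norm continuity,

$$\Phi(ab)=\Phi(a)\Phi(b)\qquad(a\in A_\Lambda,\ b\in A_{\operatorname{ext}\Lambda}). \tag{8}$$

We now prove (6) by induction on $k$, the case $k=1$ being trivial. We may assume that every $a_l$ is homogeneous. Choose $m$ such that $\Lambda_m$ is minimal for $\preceq$ among the given cells. All the other given cells then lie in $\operatorname{ext}\Lambda_m$. Moving $a_m$ to the front and applying (8) gives

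$$\Phi(a_1\cdots a_k)=\pm\,\Phi(a_m)\,\Phi\Big(\prod_{l\ne m}a_l\Big).$$

If $a_m$ is odd, both sides of (6) vanish. If it is even, the sign is positive and the induction hypothesis applies. ∎

*Proof of Theorem 3.1.* An invariant mixture of cell product states is clearly invariant and even.

Conversely, let $\omega$ be invariant and even, and view the elements of $\mathcal Z$ as random variables. Choose versions of $\Phi(a)$ for $a$ in a countable dense unital $*$-subalgebra of $\mathfrak A$ over $\mathbb Q(\mathrm i)$. Outside a null set, these values define a unital contractive $\mathbb Q(\mathrm i)$-linear functional, which extends to a state.

We obtain a random state $\varphi$ such that $\varphi(a)=\Phi(a)$ almost surely, for each $a\in\mathfrak A$. By (3), $\omega=\mathbb E\varphi$.

Being a cell product state can be tested on countably many elements. So Theorem 3.4, together with the vanishing of $\Phi$ on odd elements, shows that $\varphi$ is almost surely a cell product state.

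By the Stone–Weierstrass theorem, the law $\mu$ of $\varphi$ is determined by the moments

$$\mathbb E\big[\varphi(a_1)\cdots\varphi(a_n)\big]=\omega\big(\Phi(a_1)\cdots\Phi(a_n)\big).$$

By (4), they do not change when every $a_l$ is replaced by $\alpha_g(a_l)$. Hence $\mu$ is invariant. ∎

*Proof of Corollary 3.2.* In both parts, the displayed states are invariant. In part (2), this is because (5) makes the random state on a cell independent of how its entries are enumerated.

Conversely, an exchangeable state is even by Lemma 2.7. Let $\varphi$ be a random cell product state with the law given by Theorem 3.1.

In part (1), the cells are single sites. The restrictions $X_i=\varphi|_{A_i}$ form a separately exchangeable array in the compact metrizable space of even states of $A$. Apply Theorem 2.8(1). Each variable $\xi_{[d],i}$ occurs in exactly one factor of the product, so it can be integrated out within that factor. An average of even states is an even state, and we obtain the stated formula.

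In part (2), apply Theorem 2.8(2) to $X_u=\varphi\circ\alpha_u$. The identity $X_{u\circ\sigma}=X_u\circ\alpha_\sigma$ gives (5). ∎

*Proof of Corollary 3.3.* Condition (3) says that the cells are single sites. So (3) implies (2) by Theorem 3.1, and (2) clearly implies (1).

Suppose that (3) fails for the sites $i,j$. Let $\Gamma$ be the graph on $I$ with edges $\{gi,gj\}$, $g\in G$. It is $G$-invariant, and its degrees are at most $|G_i\,j|+|G_j\,i|$. We use its graph state [11].

Controlled-phase gates along the edges of $\Gamma$ define an automorphism $\beta$. On the Pauli operators it acts by

$$\beta(\sigma^z_v)=\sigma^z_v,\qquad\beta(\sigma^x_v)=\sigma^x_v\prod_{w\sim v}\sigma^z_w .$$

Let $\omega_+$ be the pure product state with $\omega_+(\sigma^x_v)=1$ for all $v$. Then $\omega=\omega_+\circ\beta$ is pure and invariant. It is not a product state, because

$$\omega(\sigma^x_i)=0\qquad\text{and}\qquad\omega\Big(\sigma^x_i\prod_{w\sim i}\sigma^z_w\Big)=1 .$$

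Being pure, it is not a mixture of product states either. Thus (1) fails. ∎

## 4 A Finite Version via Mutual Information

In a finite system, every orbit is finite and Theorem 3.1 says nothing. The appropriate replacement is a bound in terms of the sizes of the orbits. Logarithms in this section are natural.

**Theorem 4.1** (finite form). *Let $G$ act on a finite set $I$, and let $\omega$ be an invariant density matrix on $(\mathbb C^q)^{\otimes I}$. Let $F\subseteq I$ have $k\ge2$ elements, and put*

$$D=\min_{i\ne j\in F}\ \max\big(|G_i\,j|,\,|G_j\,i|\big).$$

*Then there is a mixture $\sigma$ of product states on $F$ such that the marginal $\omega_F$ satisfies*

$$\|\omega_F-\sigma\|_1\le k\,(4q)^k\sqrt{\frac{\log q}{D}} .$$

The proof combines known techniques. We measure some sites and condition on the outcomes, as Brandão and Harrow do [4]. The measured set is random, as in Montanari's decoupling argument [20]. Symmetry then spreads a bounded total influence over a large orbit, as in the analysis of symmetric codes on erasure channels [18].

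*Proof. Step 1: a measurement that determines the state.* We use a weighted projective $2$-design [25]. The Haar average of $\psi\otimes\psi$ over rank-one projections $\psi$ is $(1+\mathrm{swap})/(q(q+1))$. By Carathéodory's theorem, it equals a finite convex combination $\sum_xp_x\,\psi_x\otimes\psi_x$.

The operators $M_x=q\,p_x\psi_x$ form a measurement. A partial trace shows that every $q\times q$ matrix $T$ satisfies

$$T=\sum_x\operatorname{tr}(M_xT)\,\big((q+1)\psi_x-1\big).$$

Each operator $(q+1)\psi_x-1$ has trace norm $2q-1$. Consequently, every operator $T$ on $k$ sites satisfies

$$\|T\|_1\le(2q-1)^k\sum_{x_1,\dots,x_k}\big|\operatorname{tr}\big((M_{x_1}\otimes\dots\otimes M_{x_k})T\big)\big| . \tag{9}$$

Measure all sites, and call the outcomes $(X_i)_{i\in I}$. Their joint law is $G$-invariant. Given all other outcomes, the event $X_i=x$ has probability at most $q\,p_x$. Writing $\mathsf I$ for mutual information, we conclude that

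$$\mathsf I(X_i;X_{I\setminus\{i\}})\le\log q. \tag{10}$$

*Step 2: spreading the information over an orbit.* For $i\ne j$, define

$$J(i,j)=\int_0^1\mathbb E\,\mathsf I(X_i;X_j\mid X_{C_p})\,dp,$$

where $C_p$ contains each element of $I\setminus\{i,j\}$ independently with probability $p$. The function $J$ is nonnegative, symmetric and $G$-invariant.

Fix $i$, give the other sites independent uniform times in $[0,1]$, and expand (10) by the chain rule in the order of these times. Taking expectations gives $\sum_{j\ne i}J(i,j)\le\log q$. Since $J(i,\cdot)$ is constant on the orbits of $G_i$ and $J$ is symmetric,

$$J(i,j)\le\frac{\log q}{D}\qquad(i\ne j\in F). \tag{11}$$

*Step 3: one conditioning for all of $F$.* Choose $p$ uniformly in $[1/3,2/3]$. Let $C$ contain each element of $I\setminus F$ independently with probability $p$.

For such $p$ and any $F'\subseteq F\setminus\{i,j\}$, the event $C_p\cap F=F'$ has probability at least $3^{-(k-2)}$. Therefore

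$$\mathbb E\,\mathsf I(X_i;X_j\mid X_{C\cup F'})\le3^{k-1}J(i,j). \tag{12}$$

Enumerate $F=\{i_1,\dots,i_k\}$. Given $C$ and $X_C$, let $P$ be the conditional law of $X_F$, and let $Q$ be the product of its marginals. By the chain rule, (11) and (12), their relative entropy satisfies

$$\mathbb E\,\mathrm{KL}(P\|Q)=\sum_{a<b}\mathbb E\,\mathsf I\big(X_{i_b};X_{i_a}\mid X_C,X_{i_1},\dots,X_{i_{a-1}}\big)\le\binom k2\,3^{k-1}\,\frac{\log q}{D}.$$

The inequalities of Pinsker and Jensen give

$$\mathbb E\|P-Q\|_1\le k\,3^{(k-1)/2}\sqrt{\frac{\log q}{D}}.$$

*Step 4: returning to states.* Measure only the sites in $C$. Let $\rho$ be the resulting conditional state on $F$, with one-site marginals $\rho_i$. Then $\mathbb E\rho=\omega_F$. Measuring $\rho$ produces $P$, and measuring $\bigotimes_i\rho_i$ produces $Q$.

Put $\sigma=\mathbb E\bigotimes_i\rho_i$. By (9) and convexity,

$$\|\omega_F-\sigma\|_1\le(2q-1)^k\,\mathbb E\|P-Q\|_1 .$$

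The claim follows because $2\sqrt3<4$. ∎

**Remark 4.2.** For an $n\times n$ matrix with exchangeable rows and columns, $D\ge n-1$. For any $2$-transitive action on $n$ sites, $D=n-1$. For primitive permutation groups, the order of a point stabilizer is bounded in terms of the length of any of its orbits on the remaining points [6]. So for fixed $k$ and $q$, the error tends to zero along every sequence of primitive groups whose stabilizer orders tend to infinity. We do not claim that the rate is optimal. For the full symmetric group, better bounds are known [8].

## Appendix A. The Free Energy of Quantum Graph Models

Put a $q$-level system on each edge of the complete graph $K_n$. Fix a self-adjoint operator $h$ on the edges of $K_r$. For an injection $u:[r]\to[n]$, let $h_u$ be the corresponding copy of $h$, and define

$$H_n=\binom n2\,\frac{(n-r)!}{n!}\sum_u h_u .$$

For $q=2$ and diagonal $h$, these are the exponential random graph models, whose limiting free energy was found by Chatterjee and Diaconis [5]. General $h$ allows noncommuting terms, such as a triangle count together with a transverse field. Hamiltonians on the edges of a complete graph also appear in models of emergent geometry [17].

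A **state-valued graphon** is a symmetric measurable map $W$ from $[0,1]^2$ to the $q\times q$ density matrices. With $S$ the von Neumann entropy, put

$$s(W)=\int S(W(x,y))\,dx\,dy,\qquad e(W)=\int\operatorname{tr}\Big(h\bigotimes_{i<j\le r}W(x_i,x_j)\Big)\,dx_1\cdots dx_r .$$

**Theorem A.1.** *With the supremum taken over state-valued graphons,*

$$\lim_{n\to\infty}\binom n2^{-1}\log\operatorname{tr}e^{-H_n}=\sup_W\big(s(W)-e(W)\big).$$

*Proof.* Write $P_n$ for the $n$th term on the left. The Gibbs variational principle gives

$$\log\operatorname{tr}e^{-H_n}\ge S(\sigma)-\operatorname{tr}(\sigma H_n)$$

for every density matrix $\sigma$. Take $\sigma=\bigotimes_{i<j}W(\xi_i,\xi_j)$ and average over the $\xi_i$. This shows that $P_n\ge s(W)-e(W)$.

For the upper bound, let $\omega_n$ be the Gibbs state. It is invariant under permutations of the vertices, and

$$P_n=\binom n2^{-1}S(\omega_n)-\omega_n(h).$$

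Pass to a subsequence along which $P_n$ tends to its limit superior and all finite marginals converge. The limit is an $S_\infty$-invariant state $\omega$ on the edges of the complete graph on $\mathbb N$.

Here the cells are single edges, and the exterior of an edge consists of all other edges. Thus $\omega=\mathbb E\bigotimes_{i<j}\rho_{ij}$, where the random states $\rho_{ij}$ are given by $\Phi$ as in the proof of Theorem 3.1.

*Step 1: a bound by conditional entropy.* Fix $m$ and put $T=\{3,\dots,m+2\}$. Let $R_m$ be the set of edges inside $[m+2]$ other than $\{1,2\}$.

At most $mn$ edges of $K_n$ meet $T$. Condition on these edges, and apply strong subadditivity of entropy [28] and the invariance of $\omega_n$. This gives

$$S(\omega_n)\le mn\log q+\binom{n-m}{2}\,S(12\mid R_m)_{\omega_n}.$$

Hence, for every $m$,

$$\limsup_nP_n\le S(12\mid R_m)_\omega-\omega(h). \tag{13}$$

*Step 2: the other edges reveal $\rho_{12}$.* For every finite set $F$ of edges,

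$$\mathcal Z\subseteq\pi(A_{I\setminus F})''.$$

Indeed, averaging over conjugations by the unitaries of the matrix algebra $A_F$ is a normal map. It sends $\mathfrak A$ into $A_{I\setminus F}$ and fixes $\mathcal Z$.

Let $a_1,\dots,a_{q^2}$ be an orthonormal basis of the self-adjoint matrices on the edge $\{1,2\}$, and let $\varepsilon>0$. By the Kaplansky density theorem, we can successively choose self-adjoint operators $b_l$ with

$$\|(b_l-\Phi(a_l))\Omega\|\le\varepsilon ,$$

whose supports are finite, pairwise disjoint, and do not contain $\{1,2\}$.

The $b_l$ and $\mathcal Z$ generate a commutative algebra. So $\omega$ defines a joint law for $\rho_{12}$ and the outcome $Y$ of measuring all the $b_l$. By Lemma 3.5, the state of the edge $\{1,2\}$ given $Y$ is $\bar\rho=\mathbb E[\rho_{12}\mid Y]$. Conditional expectation minimizes the mean-square error, so

$$\mathbb E\|\bar\rho-\rho_{12}\|_2^2\le q^2\varepsilon^2.$$

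Once $R_m$ contains the supports of the $b_l$, data processing gives $S(12\mid R_m)_\omega\le\mathbb E\,S(\bar\rho)$. Let $\varepsilon\to0$. By (13) and the uniform continuity of $S$,

$$\limsup_nP_n\le\mathbb E\,S(\rho_{12})-\omega(h). \tag{14}$$

*Step 3: passing to graphons.* By Theorem 2.8(2), we may write

$$\rho_{ij}=f(\xi_\emptyset,\xi_i,\xi_j,\xi_{ij}),$$

where $f$ is almost everywhere symmetric in its two middle arguments. Define

$$W_t(x,y)=\int_0^1f(t,x,y,w)\,dw.$$

Each $\xi_{ij}$ occurs in one factor only, so $\omega(h)=\int_0^1e(W_t)\,dt$. Concavity of entropy gives $\mathbb E\,S(\rho_{12})\le\int_0^1s(W_t)\,dt$. The right-hand side of (14) is therefore at most $\sup_W(s(W)-e(W))$. ∎
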